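\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem 1.1}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\Hh}{\operatorname{H}_*}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}

\title{Rasmussen invariants of satellites without multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lewark and Zibrowius's formula for the
$\F_2$-Rasmussen invariant of satellites with wrapping number two and winding
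number zero. It takes place in the cube of resolutions. The theory of
multicurves, and the homological mirror symmetry on which the original proof
depends, are replaced by one explicit cycle and one explicit involution.
\end{abstract}

\maketitle

\section{Main results}

The purpose of this article is to reprove, by elementary means, the following
theorem of Lewark and Zibrowius \cite[Theorem~1.1]{LZ}.

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a knot. There is exactly one integer $\vartheta_2(K)$
such that every pattern $P$ of wrapping number two and winding number zero
satisfies
\[
s_2(P(K))=s_2(P_{-\vartheta_2(K)}(U)).
\]
\end{theorem}

Here $s_2$ is the Rasmussen invariant over $\F_2$, $U$ is the unknot, and
$P(K)$ is the satellite of $K$ with pattern $P$. The pattern $P_t$ is $P$ with
$t$ right-handed full twists added. We write $W^+$ and $W^-$ for the positive
and negative Whitehead patterns.

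We will deduce Theorem~\ref{thm:main} from two facts about Whitehead doubles.

\begin{theorem}\label{thm:doubles}
Let $K$ be a knot and $t\in\Z$.
\begin{enumerate}[(a)]
\item For every pattern $P$ of wrapping number two and winding number zero,
\[
s_2(W^-_t(K))\ \le\ s_2(P_t(K))-s_2(P(U))\ \le\ s_2(W^+_t(K)).
\]
\item If $s_2(W^+_{t-1}(K))>0$, then $s_2(W^-_t(K))\ge 0$.
\end{enumerate}
\end{theorem}

\subsection*{The proof in outline}
Livingston and Naik showed that $s_2(W^+_t(K))$ drops from $2$ to $0$ at some
integer $t$. For this $t$, part~(b) makes the lower bound in~(a) non-negative,
while the upper bound is zero. So $s_2(P_t(K))=s_2(P(U))$ for all $P$, which is
the formula of Theorem~\ref{thm:main}.

Two maps between cubes of resolutions do all the work: a saddle $S$, and the
homotopy $\chi$ that slides a dot along a strand. For~(a), we take non-torsion
cycles for $P(U)$ and $W^-_t(K)$ and use $\chi$ to combine them into a
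non-torsion cycle for $P_t(K)$. For~(b), note that the two knots in the
statement arise from the same tangle by attaching opposite clasps. If (b)
failed, then $\chi S$ would induce zero, in both directions, between the
Khovanov homologies of the two crossingless closures of this tangle. But once
the vertices of the cube are replaced by Koszul complexes, $1+\chi S$ becomes an
isomorphism between the two closures. These two facts are incompatible for
reasons of parity.

\section{Relation to earlier work}

\subsection{The original proof}
Lewark and Zibrowius cut the satellite along a Conway sphere and observe that
the companion tangle is cap-trivial. We start in the same way. They then use the
classification of Bar-Natan's complexes by immersed multicurves, the pairing
theorem, and naturality under twisting, all due to Kotelskiy, Watson and
Zibrowius \cite{KWZ}, and they compare gradings by means of their Four Curves
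Lemma. Two further inputs come from \cite{KWZlinear}. One is that certain curves
detect the connectivity of a tangle. The other is that no curve wraps around the
special puncture, which shows that the companion curve has even slope. This last
result is proved by extending the tangle invariant over an $A_\infty$-algebra,
using matrix factorisations and homological mirror symmetry for the
three-punctured sphere. For subsequent work on this extension see
\cite{KWZmutation,MG}, and for the multicurves of cap-trivial tangles see
\cite{Marian}.

None of these results is used below. Theorem~\ref{thm:doubles}(a) takes over the
role of the comparison of curves, and Theorem~\ref{thm:doubles}(b) that of the
evenness of the slope. About Rasmussen invariants, we quote only their standard
properties and the theorem of Livingston and Naik; both are stated in
Subsection~\ref{sub:rasmussen}.

\subsection{Borrowed ideas}
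The dot-sliding homotopy goes back to Bar-Natan; see also
\cite{Wehrli,HN,BS}. It is the tool behind the connectivity detection in
\cite{KWZlinear}. The short complex for a clasp is well known
\cite{Khovanov,BN}. The Koszul model in Section~\ref{sec:koszul} is the reduced,
mod~$2$ version of Ballinger's form \cite{Ballinger} of the matrix
factorisations of Khovanov and Rozansky \cite{KR}, which underlies Rasmussen's
$E(-1)$ spectral sequence \cite{RasDiff}. We prove the little that we need about
it. The insight that matrix factorisations force the slope to be even belongs to
\cite{KWZlinear}. What appears to be new is the reduction to
Theorem~\ref{thm:doubles}, the cycle~\eqref{eq:cycle}, and the use of the
involution~\eqref{eq:involution}.

\subsection{Structure of the paper}
Section~\ref{sec:basics} sets up notation and records some identities in the
cube of resolutions. Section~\ref{sec:koszul} describes the Koszul model. The
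theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries on tangles, satellites and Rasmussen invariants}
\label{sec:basics}

From now on $\F=\F_2$ and $s=s_2$. In particular, there are no signs.

\subsection{Conway tangles}
A \emph{tangle} is a diagram of two arcs in a disc, with ends $\NW$, $\NE$,
$\SW$, $\SE$. It is \emph{horizontal}, \emph{vertical} or \emph{crossed} if it
connects $\NW$ to $\NE$, to $\SW$ or to $\SE$, respectively. A minus sign
denotes the mirror image. The link diagram $R\cup T$ is formed by placing $R$ to
the left of $T$, joining the adjacent ends, and joining the other ends by a top
arc and a bottom arc.

Let $Q_0$ and $Q_\infty$ be the horizontal and the vertical crossingless tangle,
and put $T(0)=Q_0\cup T$ and $T(\infty)=Q_\infty\cup T$. We call $T$
\emph{cap-trivial} if $T(\infty)$ is the unknot. The clasp $Q_{1/2}$ consists of
two vertical strands with a right-handed full twist, and $Q_{-1/2}=-Q_{1/2}$.
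The crossings of $Q_{1/2}$ are positive in the knot $Q_{1/2}\cup T$ if $T$ is
crossed, and negative if $T$ is horizontal.

\subsection{Satellite knots}
Tie a horizontal band into the knot $K$, with framing zero, and add $n$
right-handed half-twists. The two edges of the band form a tangle $T_{K,n}$. It
is horizontal for even $n$ and crossed for odd $n$. It is cap-trivial, because
$T_{K,n}(\infty)$ bounds the band, which is a disc.

Cutting a pattern $P$ of wrapping number two and winding number zero along a
suitable meridional disc gives a vertical tangle $R$ with
\begin{equation}\label{eq:satellite}
P(U)=R(0)\qquad\text{and}\qquad P_t(K)=R\cup T_{K,2t}.
\end{equation}
The patterns $W^+$ and $W^-$ correspond to $R=Q_{-1/2}$ and $R=Q_{1/2}$. Adding
a right-handed horizontal half-twist to $Q_{1/2}$ gives a tangle isotopic to
$Q_{-1/2}$; in terms of fractions, $\frac12-1=-\frac12$. Therefore
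\begin{equation}\label{eq:switch}
W^+_{t-1}(K)=Q_{1/2}\cup T_{K,2t-1}
\qquad\text{and}\qquad
W^-_{t}(K)=Q_{-1/2}\cup T_{K,2t-1}.
\end{equation}

\subsection{Rasmussen invariants}\label{sub:rasmussen}
Let $L$ be an oriented link diagram with a base point. Its reduced Bar-Natan
complex $(C(L),d)$ assigns to a resolution $\alpha$ the $\F[H]$-module
\[
\F[H][x_O\mid O\text{ a circle of }\alpha]\,/\,(x_*,\ x_O^2+Hx_O),
\]
where $*$ is the circle through the base point. A saddle that merges $O$ and
$O'$ acts by identifying $x_O$ with $x_{O'}$. A saddle that splits a circle into
$O$ and $O'$ acts by multiplication with $x_O+x_{O'}+H$. The differential is the
sum of the saddles along the edges of the cube. In the bigrading $(h,q)$, the
variables have degree $(0,-2)$. If $\alpha$ has $k$ circles and $|\alpha|$
one-smoothings, its generator $1$ has degree
$(|\alpha|-n_-,\ k-1+|\alpha|+n_+-2n_-)$. The homology of $C(L)/H$ is the
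reduced Khovanov homology $\Khr(L)$.

A cycle is \emph{non-torsion} if no power of $H$ annihilates its homology class.
We use the following standard facts; see \cite{Rasmussen} and, for coefficients
in $\F$, \cite{MTV,LS} and \cite[Section~3]{KWZ}.
\begin{enumerate}[(R1)]
\item If $L$ is a knot, then $\Hh(C(L))$ modulo torsion is free of rank one,
generated in degree $(0,s(L))$. Moreover $s(-L)=-s(L)$. If $L$ is the unknot,
then $C(L)\simeq\F[H]$, generated in degree $(0,0)$.
\item An oriented saddle induces a chain map of degree $(0,-1)$. A sequence of
oriented saddles forming a connected cobordism between two knots sends
non-torsion cycles to non-torsion cycles.
\end{enumerate}
We also need the following result, which holds for every slice-torus invariant
in place of $s/2$.

\begin{theorem}[{Livingston--Naik \cite[Theorem~2]{LN}}]\label{thm:LN}
For every knot $K$ there is an integer $t_K$ such that $s(W^+_t(K))=2$ for
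$t\le t_K$ and $s(W^+_t(K))=0$ for $t>t_K$.
\end{theorem}

\subsection{Saddles, dots and clasps}
For a point $p$ of a diagram, let $x_p$ be the chain map that multiplies by the
variable of the circle through $p$. Given a tangle $T$, we place the base point
at $\NW$ and write
\[
X=C(T(0)),\qquad Y=C(T(\infty)),\qquad D=x_{\NW}+x_{\SE}=x_{\SE}.
\]
The saddle between the two closures gives chain maps $X\to Y$ and $Y\to X$, both
denoted by~$S$. In either closure, $\NW$ and $\SE$ lie on different closing
arcs. So the formulae for merging and splitting give
\begin{equation}\label{eq:SD}
S^2=D+H\qquad\text{and}\qquad SD=DS=0.
\end{equation}

For a crossing $c$, let $\chi_c$ be the sum of the saddles at $c$ that run
against the direction of the cube. Let $N$ be the set of crossings between the
two strands of $T$, and put $\chi=\sum_{c\in N}\chi_c$. This map has degree
$(-1,-2)$ and commutes with $S$.

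\begin{lemma}\label{lem:chi}
If $T$ is vertical, then $d\chi+\chi d=D$ on $X$. If $T$ is crossed, then
$d\chi+\chi d=D+H$ on $X$ and on $Y$.
\end{lemma}

\begin{proof}
Saddles at different crossings commute. Hence $d\chi_c+\chi_cd$ is the square of
the saddle at $c$. As in \eqref{eq:SD}, this is $x_p+x_{p'}+H$, where $p$ and
$p'$ lie on opposite edges at $c$. Sum these identities along the strand from
$\NW$ to its other end $e$. Self-crossings occur twice and cancel, so
$d\chi+\chi d=x_{\NW}+x_e+|N|\,H$. If $T$ is crossed, then $e=\SE$ and $|N|$ is
odd. If $T$ is vertical, then $e=\SW$ and $|N|$ is even, and $x_{\SW}=x_{\SE}$
on $X$.
\end{proof}

\begin{lemma}\label{lem:clasp}
The complex $C(Q_{1/2}\cup T)$ is homotopy equivalent to $Y\oplus X\oplus X$
with differential
\[
d(u,v,w)=(du,\ Su+dv,\ Dv+dw).
\]
If $T$ is horizontal, and $T(0)$ is oriented compatibly with $T(\infty)$, the
three summands are shifted by $(-2,-4)$, $(-1,-3)$ and $(0,-1)$. If $T$ is
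crossed, the first summand is shifted by $(0,2)$.
\end{lemma}

\begin{proof}
Resolving the two crossings of the clasp exhibits the complex as
\[
Y\longrightarrow X\oplus X\longrightarrow X\oplus x_OX,
\]
where $O$ is the small circle in the middle of the clasp. The maps are
$u\mapsto(Su,Su)$ and
$(v_1,v_2)\mapsto(x_O+x_{\NW}+H)v_1+(x_O+x_{\SE}+H)v_2$. Thus $Y$, the diagonal
of $X\oplus X$, and the first summand of the last term form a subcomplex with
the stated differential. The quotient is the cone of the identity of $X$, which
is contractible. The shifts follow from the signs of the two crossings.
\end{proof}

\section{A Koszul model for the cube of resolutions}\label{sec:koszul}

Fix a crossed tangle $T$. Forget its crossing information and join its four ends
to one additional vertex $c_0$. This gives a connected four-valent graph
$\Gamma\subset S^2$ with $n$ vertices, say, and $n+2$ regions. A \emph{state} of
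$\Gamma$ is a choice of smoothing at every vertex. So the states are the
resolutions of $T(0)$ together with those of $T(\infty)$.

Let $A$ be the polynomial ring over $\F$ with one variable of degree $2$ for
each region, modulo the two variables next to the base point. It has $n$
variables. For an edge $e$, let $x_e\in A$ be the sum of the two adjacent
regions. At a vertex $c$, a state $\alpha$ merges two opposite regions. Let
$a_c$ be their sum and $b_c$ the sum of the other two. Changing the smoothing at
$c$ exchanges $a_c$ and $b_c$. Their sum $z_c=a_c+b_c$ equals $x_e+x_{e'}$ for
either pair $e,e'$ of opposite edges at $c$. We claim that
\begin{equation}\label{eq:sums}
\sum_{c\in N}z_c=z_{c_0}\qquad\text{and}\qquad\sum_{c}a_cb_cz_c=0.
\end{equation}
The first identity follows by summing along a strand of $T$, as in
Lemma~\ref{lem:chi}. For the second, let $x_1,\dots,x_4$ belong to the four
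edges at $c$. Then $x_4=x_1+x_2+x_3$, so
\[
x_1^3+x_2^3+x_3^3+x_4^3=(x_1+x_2)(x_2+x_3)(x_1+x_3)=a_cb_cz_c.
\]
In the sum over all vertices, every edge appears twice.

Now adjoin a square root $\sigma_c$ of each $z_c$, of degree $1$:
\[
B=\bigotimes_{c}A[\sigma_c]/(\sigma_c^2+z_c),
\]
with tensor products over $A$. This ring has an $A$-basis
$\sigma_I=\prod_{c\in I}\sigma_c$, indexed by the sets $I$ of vertices. For a
state $\alpha$, let $\partial_\alpha\colon B\to B$ be the sum over all $c$ of
the $A$-linear maps that act on the factor of $c$ by
\[
1\longmapsto a_c\,\sigma_c,\qquad \sigma_c\longmapsto b_cz_c.
\]
Then $\partial_\alpha$ has degree $3$, and $\partial_\alpha^2=0$ by
\eqref{eq:sums}. If $\alpha$ and $\beta$ differ only at $c$, then evaluating on
$1$ and $\sigma_c$ shows
\begin{equation}\label{eq:edge}
\partial_\alpha+\partial_\beta=\sigma_c^3
\qquad\text{and}\qquad
\sigma_c\,\partial_\alpha=\partial_\beta\,\sigma_c.
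\end{equation}

Let $V_\alpha=\F[x_O]/(x_*,x_O^2)$ be the vector space that the reduced Khovanov
complex assigns to $\alpha$.

\begin{lemma}[cf.\ {\cite[Section~3]{Ballinger}}]\label{lem:koszul}
There are isomorphisms $\Hh(B,\partial_\alpha)\cong V_\alpha$ under which
multiplication by $\sigma_c$ induces the saddle map at $c$, in both directions.
If $\alpha$ has $k$ circles, then $\Hh(B,\partial_\alpha)$ is supported in
degrees congruent to $n-k+1$ modulo $2$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is connected, there is a set $\tau$ of $k-1$ vertices that
connects the circles of $\alpha$ into a tree. Let $J$ be the complement of
$\tau$. Put $f_c=a_c$ for $c\in J$ and $f_c=b_cz_c$ for $c\in\tau$.

Smoothing only the vertices in $J$ leaves a connected diagram with $k-1$
vertices. It has $k+1$ regions, just as many as $\alpha$. So
$A/(a_c\mid c\in J)$ is the polynomial ring on the regions of $\alpha$, modulo
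the two at the base point. This ring is $\F[x_O]/(x_*)$, where $x_O$ is the sum
of the two regions adjacent to $O$. In it, all $a_c$ vanish, and
$b_c=z_c=x_O+x_{O'}$, where $O$ and $O'$ are the circles at $c$. The remaining
$f_c$ thus impose the relations $x_O^2=x_{O'}^2$ along the tree. Hence
$A/(f_c)_c=V_\alpha$. This quotient is finite-dimensional, so the $n$
homogeneous elements $f_c$ form a regular sequence.

Let $\pi\colon B\to V_\alpha$ take the coefficient of $\sigma_J$ modulo the
$f_c$. Give $A\sigma_I$ the weight $|I\mathbin{\triangle}J|$. Then
$\partial_\alpha=\partial^-+\partial^+$, where $\partial^\pm$ changes the weight
by $\pm1$, and $\partial^-$ is the Koszul differential of the sequence $(f_c)$.
So $\pi\partial_\alpha=0$, and $\ker\pi$ is acyclic for $\partial^-$. It is also
acyclic for $\partial_\alpha$. Indeed, the lowest-weight part of a
$\partial_\alpha$-cycle in $\ker\pi$ equals $\partial^-y$ for some $y$ of weight
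one higher. Adding $\partial_\alpha y$ raises the lowest weight, and weights are
bounded.

Therefore $\pi$ induces a homogeneous isomorphism of $A$-modules
$\Hh(B,\partial_\alpha)\cong V_\alpha$, which sends a class of degree
$|J|=n-k+1$ to $1$. This gives the claim about degrees. The isomorphism does not
depend on $\tau$, because $V_\alpha$ is cyclic and $1$ is its only homogeneous
generator.

Finally, suppose that changing the smoothing at $c$ merges two circles $O,O'$ of
$\alpha$ and produces $\beta$. Choose $\tau$ to contain $c$, and use
$\tau\smallsetminus\{c\}$ for $\beta$. Since
$\sigma_c\sigma_J=\sigma_{J\cup\{c\}}$, the induced map $V_\alpha\to V_\beta$ is
the quotient map. Since $\sigma_c\sigma_{J\cup\{c\}}=z_c\sigma_J$, the induced
map $V_\beta\to V_\alpha$ is multiplication by $x_O+x_{O'}$. These are the two
saddle maps.
\end{proof}

\section{Rasmussen invariants and clasps}\label{sec:proofs}

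We prove the two parts of Theorem~\ref{thm:doubles} for arbitrary cap-trivial
tangles.

\subsection{Horizontal tangles}

\begin{proposition}\label{prop:horizontal}
Let $R$ be a vertical tangle and $T$ a horizontal cap-trivial tangle. Then
\[
s(Q_{1/2}\cup T)\ \le\ s(R\cup T)-s(R(0))\ \le\ s(Q_{-1/2}\cup T).
\]
\end{proposition}

\begin{proof}
The second inequality is the first one for $-R$ and $-T$, so we prove the first.
Orient $R\cup T$. This orients all the other closures of $R$ and $T$ below.

\smallskip\noindent\emph{Step 1: a cycle for the clasp.}
Put $\ell=s(Q_{1/2}\cup T)$. Choose a non-torsion cycle $(u,v,w)$ of degree
$(0,\ell)$ in the complex of Lemma~\ref{lem:clasp}. Then $u$ is a cycle of
homological degree $2$ in $Y\simeq\F[H]$, hence a boundary. So we may assume
that $u=0$. Now
\[
dv=0,\qquad dw=Dv,
\]
and $v,w\in X$ have degrees $(1,\ell+3)$ and $(0,\ell+1)$. By \eqref{eq:SD},
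both $Sv$ and $Sw$ are cycles in $Y$. The first has homological degree $1$, so
$Sv=dy$ for some $y\in Y$. The second is not a boundary. Indeed,
\[
H\cdot(0,v,w)+d(Sv,w,0)=(0,0,S^2w),
\]
and if $Sw=dy'$, the right-hand side would be the boundary $d(0,0,Sy')$. Since
$\Hh(Y)$ is free, $Sw$ is non-torsion.

\smallskip\noindent\emph{Step 2: a cycle for $R\cup T$.}
Let $Z=C(R(0))$. Then $Z\otimes_{\F[H]}X$ is the complex of the connected sum
$R(0)\#T(0)$, formed along the top arcs. The oriented saddle between the two
bottom arcs induces a map $m\colon Z\otimes X\to C(R\cup T)$. Dots move freely
across this saddle, so
\[
m(Da\otimes b)=m(a\otimes Db)=D\,m(a\otimes b),
\]
where the last $D$ is the dot at the end $\SE$ of $T$. Choose a non-torsion
cycle $r\in Z$ of degree $(0,s(R(0)))$. Let $\chi$ be the homotopy of the tangle
$R$, so that $d\chi r=Dr$ by Lemma~\ref{lem:chi}. Define
\begin{equation}\label{eq:cycle}
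\xi=m(r\otimes w+\chi r\otimes v).
\end{equation}
Then $d\xi=m(r\otimes Dv+Dr\otimes v)=0$, and $\xi$ has degree
$(0,s(R(0))+\ell)$.

\smallskip\noindent\emph{Step 3: the cycle $\xi$ is non-torsion.}
By \eqref{eq:SD},
\[
(D+H)\,\xi=m(r\otimes S^2w)+m(\chi r\otimes S^2v).
\]
The second term is the boundary of $m(\chi r\otimes Sy)$, because
$m(Dr\otimes Sy)=m(r\otimes DSy)=0$. The first term is the image of the
non-torsion cycle $r\otimes Sw$ under $m\circ(1\otimes S)$. This map is induced
by two oriented saddles forming a connected cobordism from the knot
$R(0)\#T(\infty)$ to the knot $R\cup T$. By (R2), $(D+H)\xi$ is non-torsion, and
hence so is $\xi$. It follows from (R1) that $s(R\cup T)\ge s(R(0))+\ell$.
\end{proof}

\subsection{Crossed tangles}
Let $T$ be a crossed cap-trivial tangle. By Lemma~\ref{lem:chi} and
\eqref{eq:SD}, $\chi S$ is a chain map modulo $H$. It therefore induces maps
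\[
\kappa\colon\Khr(T(\infty))\to\Khr(T(0))
\qquad\text{and}\qquad
\kappa'\colon\Khr(T(0))\to\Khr(T(\infty)).
\]

\begin{lemma}\label{lem:vanish}
If $s(Q_{1/2}\cup T)>0$, then $\kappa=0$. If $s(Q_{-1/2}\cup T)<0$, then
$\kappa'=0$.
\end{lemma}

\begin{proof}
For the first claim, take a homogeneous non-torsion cycle $(u,v,w)$ of positive
quantum degree in the complex of Lemma~\ref{lem:clasp}. The subcomplex
$0\oplus X\oplus X$ is the cone of $D$. By Lemma~\ref{lem:chi}, $D$ is homotopic
to $H$, so the homology of this subcomplex is torsion. Hence $u$ is not a
boundary in $Y\simeq\F[H]$. Its quantum degree in $Y$ exceeds $-2$. So $u$
generates $\Hh(Y)$, and its reduction modulo $H$ generates $\Khr(T(\infty))$.
Using $Su=dv$ and $Dv=dw$, we find modulo $H$ that
\[
\chi Su=\chi\,dv=d\chi v+Dv=d(\chi v+w).
\]
Thus $\kappa=0$.

Mirroring a diagram dualises its reduced Khovanov complex, and the transpose of
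each saddle map is the saddle map in the opposite direction. Since $\chi$ and
$S$ commute, the map $\kappa'$ of $T$ is the transpose of the map $\kappa$ of
$-T$. So the second claim is the first one for $-T$.
\end{proof}

\begin{lemma}\label{lem:nonvanish}
At least one of $\kappa$ and $\kappa'$ is non-zero.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:koszul}. Let $M$ be the direct sum of
copies of $B$, one for each resolution $\alpha\in\{0,1\}^{n-1}$ of $T$. For a
crossing $c$ of $T$, let $\varepsilon_c\colon M\to M$ change the coordinate
$\alpha_c$ from $0$ to $1$, and let it vanish where $\alpha_c=1$. Define
$\varepsilon_c^*$ likewise, with $0$ and $1$ exchanged. Write $\alpha X$ and
$\alpha Y$ for the states of $\Gamma$ that extend $\alpha$ to resolutions of
$T(0)$ and $T(\infty)$. Put $\sigma=\sigma_{c_0}$ and
\[
\partial_X=\bigoplus_\alpha\partial_{\alpha X}
   +\sum_{c\ne c_0}\sigma_c\varepsilon_c,
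\qquad
\partial_Y=\bigoplus_\alpha\partial_{\alpha Y}
   +\sum_{c\ne c_0}\sigma_c\varepsilon_c,
\qquad
\hat\chi=\sum_{c\in N}\sigma_c\varepsilon_c^*.
\]
The operators $\varepsilon_c,\varepsilon_c^*$ square to zero, commute with those
of the other crossings, and satisfy
$\varepsilon_c\varepsilon_c^*+\varepsilon_c^*\varepsilon_c=1$. So
\eqref{eq:sums} and \eqref{eq:edge} give
$\partial_X^2=\partial_Y^2=\hat\chi^2=0$ and
\[
\partial_X+\partial_Y=\sigma^3,\qquad
\sigma\partial_Y=\partial_X\sigma,\qquad
\partial_X\hat\chi+\hat\chi\partial_X=\sum_{c\in N}z_c=\sigma^2.
\]
Now consider
\begin{equation}\label{eq:involution}
\Theta=1+\hat\chi\sigma.
\end{equation}
We have $\Theta^2=1$ and
\[
\partial_X\Theta+\Theta\partial_Y
=\sigma^3+(\partial_X\hat\chi+\hat\chi\partial_X)\,\sigma=0.
\]
So $\Theta$ is an isomorphism $(M,\partial_Y)\to(M,\partial_X)$, and it is its
own inverse.

Filter $M$ by letting $F^j$ be the sum of the copies of $B$ with $|\alpha|\ge j$.
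This finite filtration gives spectral sequences $E(X)$ and $E(Y)$, which
converge to the homologies of $\partial_X$ and $\partial_Y$. By
Lemma~\ref{lem:koszul}, their first pages are the complexes $X/H$ and $Y/H$, and
their second pages are $\Khr(T(0))$ and $\Khr(T(\infty))$. The map $\Theta$
sends $F^j$ into $F^{j-1}$, with leading term $\hat\chi\sigma$. It therefore
induces morphisms of spectral sequences in both directions, which lower $j$ by
one. These are given by $\chi S$ on the first pages, and by $\kappa$ and
$\kappa'$ on the second.

Suppose that $\kappa=\kappa'=0$. Then both morphisms vanish on $E_\infty$. This
means that the isomorphism induced by $\Theta$ on homology preserves the
filtration, and so does its inverse. Hence $\Theta$ induces isomorphisms
\[
E^j_\infty(Y)\cong E^j_\infty(X)\qquad\text{for all }j.
\]
Next, grade $M$ by the degree in $B$ modulo $2$. The differentials are odd and
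$\Theta$ is even, so these isomorphisms preserve parity. Changing one smoothing
changes the number of circles by one. By Lemma~\ref{lem:koszul}, $E_1^j(Y)$ is
therefore supported in a single parity, and $E_1^j(X)$ in the opposite one. It
follows that $E_\infty(Y)=0$. This is impossible, since
$E_2(Y)=\Khr(T(\infty))$ is one-dimensional.
\end{proof}

Lemmas~\ref{lem:vanish} and~\ref{lem:nonvanish} together give the following.

\begin{proposition}\label{prop:crossed}
Let $T$ be a crossed cap-trivial tangle. If $s(Q_{1/2}\cup T)>0$, then
$s(Q_{-1/2}\cup T)\ge0$.\qed
\end{proposition}

\subsection{Satellites}

\begin{proof}[Proof of Theorem~\ref{thm:doubles}]
By \eqref{eq:satellite}, part~(a) is Proposition~\ref{prop:horizontal} for
$T=T_{K,2t}$. By \eqref{eq:switch}, part~(b) is Proposition~\ref{prop:crossed}
for $T=T_{K,2t-1}$.
\end{proof}

It remains to deduce the main theorem, whose statement we repeat.

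\begin{mainagain}
Let $K\subset S^3$ be a knot. There is exactly one integer $\vartheta_2(K)$
such that every pattern $P$ of wrapping number two and winding number zero
satisfies $s_2(P(K))=s_2(P_{-\vartheta_2(K)}(U))$.
\end{mainagain}

\begin{proof}
Let $\vartheta=t_K+1$, with $t_K$ as in Theorem~\ref{thm:LN}. Then
$s(W^+_{\vartheta-1}(K))=2$ and $s(W^+_\vartheta(K))=0$. By
Theorem~\ref{thm:doubles}, every $P$ satisfies
\[
0\ \le\ s(W^-_\vartheta(K))\ \le\ s(P_\vartheta(K))-s(P(U))
\ \le\ s(W^+_\vartheta(K))\ =\ 0.
\]
Replacing $P$ by $P_{-\vartheta}$ gives $s(P(K))=s(P_{-\vartheta}(U))$.

Suppose that $\vartheta'$ has the same property. Taking $P=W^+_t$ shows that
$s(W^+_{t-\vartheta}(U))=s(W^+_{t-\vartheta'}(U))$ for all $t$. By
Theorem~\ref{thm:LN}, the function $t\mapsto s(W^+_t(U))$ is not periodic. Hence
$\vartheta'=\vartheta$.
\end{proof}

\end{document}
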